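\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathfrak e}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\newcommand{\Mp}{\mathrm{Mp}_2(\mathbb Z)}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ainv}{\mathcal A^{\mathrm{inv}}(k,\rho)}
\newcommand{\Aeps}{\mathrm A^{\epsilon}(N,k,\chi')}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A Short Proof of Zhang's Isomorphism]{A Short Proof of Zhang's
Isomorphism for Half-Integral Weight Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Zhang identified the invariant modular forms for the Weil representation
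of a transitive discriminant form with $2$-component of order two with a
space of scalar-valued modular forms of half-integral weight. We give a short
proof of this theorem, including the normalizing constants and the formula
for the components. A Vandermonde determinant takes the place of the explicit
matrix coefficients of the Weil representation.
\end{abstract}

\maketitle

\section*{Introduction}

Modular forms for Weil representations are the input of Borcherds' theta lift
\cite{Bo98}, and it is often useful to trade them for scalar-valued forms.
The model for this is the theorem of Eichler and Zagier
\cite[Theorem 5.4]{EZ} on Kohnen's plus space of level $4$. Analogues in
integral weight were found by Krieg \cite{Kr}, Bruinier and Bundschuh
\cite{BB} and Zhang \cite{Zh1,Zh2}. In half-integral weight, Li and Zemel
\cite[Section 2]{LZ} treated the two-dimensional Weil representations at
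higher level. Schwagenscheidt and Williams \cite{SW} obtained twisted
versions for discriminant forms of order $p$ and $2p$, and Str\"omberg
\cite{St2} constructed lifting maps for general discriminant forms.

Our subject is the main theorem of Zhang's paper \cite[Theorem 5.3]{Zh}. For
every transitive discriminant form $D$ with $D_2=2^{+1}_{\pm1}$, it states
that two explicit maps $\phi$ and $\psi$ are inverse isomorphisms between the
$\Aut(D)$-invariant vector-valued forms and the scalar forms of level $N$
that satisfy an $\epsilon$-condition. The proof in \cite{Zh} evaluates both
compositions cusp by cusp. It relies on Str\"omberg's formula \cite{St1} for
all matrix coefficients of the Weil representation, on commutation relations
among Atkin--Lehner operators, and on the eigenvalue computations of Kohnen
\cite{Ko} and Ueda \cite{Ue}. It ends by checking that the resulting roots of
unity cancel.

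The proof below needs none of these. Splitting a scalar form $f$ by the
residues of its exponents gives a vector-valued function $F$, and the
difficulty is to show that $F$ transforms correctly under $S$. We test this
law against the vectors $\rho(\tilde S\tilde T^j)^{-1}\e_0$. If $j$ is prime
to $N$, the test is passed for a formal reason: both $ST^j$ and $ST^jS$ lie
in the double coset $\Gamma_0(N)S\langle T\rangle$, on which $F$ and $f$
match by construction. The main observation is that for cyclic $D$ these test
vectors already span the invariant part of $\C[D]$, so no other $j$ has to be
examined. At a prime $p$ with $|D_p|=p^2$ we also need $j\equiv0\bmod p$, and
the $\epsilon$-condition at $p$ is a vanishing trace that supplies this case.
Finally, the constant in $\psi$ is an index divided by a dimension.

Several ingredients are borrowed. Defining $F$ from the Fourier expansion and
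checking generators is the method of \cite{EZ} and \cite{LZ}. In \cite{SW}
the $S$-law is also tested against a family of vectors, namely Dirichlet
characters, with the help of Gauss sums. Reading an operator of the shape
$1+U(p)W(p)$ as a trace is familiar from newform theory \cite{AL,Ko}. The
computation of the constant is the usual argument with Schur's lemma; for a
related calculation with cyclic discriminant forms, see \cite[Section 3]{Du}.
Beyond textbook facts we quote two classical formulas, \eqref{fricke} and
\eqref{char}, which are already needed to define $\phi$ and $\psi$.

Section 1 fixes the notation. Section 2 contains the spanning lemma, and
Section 3 restates the $\epsilon$-condition in terms of norms and traces. The
theorem is proved in Section 4, and Section 5 illustrates the argument at
level $12$.

\section{Preliminaries}

Our normalizations are those of \cite{Zh}. We write $e(x)=e^{2\pi ix}$,
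$i^x=e(x/4)$ and $q^x=e(x\tau)$, where $\tau$ lies in the upper half plane
$\mathbb H$.

\subsection{Discriminant forms}
Let $D$ be a finite abelian group with a nondegenerate quadratic form
$Q\colon D\to\mathbb Q/\Z$, and call $Q(\gamma)$ the norm of $\gamma$. Let
$r\bmod 8$ be the signature of $D$, and let $N$ be its level, the least
positive integer with $NQ=0$. The group $D$ is the orthogonal sum of its
$p$-components $D_p$, and we put $D_m=\bigoplus_{p\mid m}D_p$.

Throughout, $D$ is \emph{transitive}: any two elements of equal norm lie in
the same orbit of the group $\Aut(D)$ of isometries. We also assume that
$D_2=2^{+1}_t$ with $t=\pm1$, that is, $D_2$ has order two and its generator
has norm $t/4$. Then $4\mid N$ and $r$ is odd. We fix a weight
$k\in\frac12+\Z$ with $2k\equiv r\bmod4$.

\subsection{Metaplectic covers}
For $A=\sm abcd\in\mathrm{GL}_2^+(\mathbb R)$ let
$J(A,\tau)=\det(A)^{-1/4}(c\tau+d)^{1/2}$. The pairs $(A,\varphi)$ with
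$\varphi=\zeta J(A,\cdot)$ and $|\zeta|=1$ form a group, which acts on
functions on $\mathbb H$ from the right:
\[
(A,\varphi)(B,\varphi')=(AB,\varphi(B\tau)\varphi'(\tau)),\qquad
f|(A,\varphi)=\varphi(\tau)^{-2k}f(A\tau).
\]
Put $\tilde A=(A,J(A,\cdot))$. The pairs $(A,\pm J(A,\cdot))$ with $A\in\SL$
form the group $\Mp$. It is generated by $\tilde S$ and $\tilde T$, where
$S=\sm0{-1}10$ and $T=\sm1101$. The preimage of $\Gamma_0(m)$ in $\Mp$ is
written $\tilde\Gamma_0(m)$.

For $A\in\Gamma_0(4)$ let $\nu(A)=\leg cd\varepsilon_d^{-1}$, where
$\varepsilon_d=1$ or $i$ as $d\equiv1$ or $3\bmod4$. Then
$A^*=(A,\nu(A)J(A,\cdot))$ is the unique pair over $A$ that fixes
$\theta=\sum_{n\in\Z}q^{n^2}$ in weight $\frac12$. Hence $A\mapsto A^*$ is a
homomorphism, and $(A,\pm J(A,\cdot))\mapsto\pm\nu(A)$ is a character of
$\tilde\Gamma_0(4)$.

For $4\mid m$ let $\beta_m=\sm0{-1}m0$ and
$\tau_m=(\beta_m,m^{1/4}(-i\tau)^{1/2})$. Then $\tau_m^2$ acts trivially, and
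\begin{equation}\label{fricke}
\tau_m^{-1}A^*\tau_m=
\begin{pmatrix}d&-c/m\\-mb&a\end{pmatrix}^{*}\left(I,\leg md\right),
\qquad A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(m).
\end{equation}
Indeed, the two sides lie over the same matrix, and in weight $\frac12$ both
fix $\theta|\tau_m$, which has character $\leg m\cdot$ on $\Gamma_0(m)$
\cite[Proposition 1.4]{Sh}.

\subsection{Modular forms}
Give $\C[D]$ the hermitian product, linear in the first variable, for which
the standard basis $(\e_\gamma)$ is orthonormal, and write
$v_\gamma=\langle v,\e_\gamma\rangle$. The Weil representation $\rho=\rho_D$
is the unitary representation of $\Mp$ with
\[
\rho(\tilde T)\e_\gamma=e(Q(\gamma))\e_\gamma,\qquad
\rho(\tilde S)\e_\gamma=i^{-r/2}|D|^{-1/2}\sum_{\beta\in D}
e(-(\beta,\gamma))\e_\beta,
\]
where $(\beta,\gamma)=Q(\beta+\gamma)-Q(\beta)-Q(\gamma)$. The element
$(I,-1)=\tilde S^4$ acts as $-1$. Since $\rho$ commutes with $\Aut(D)$, it
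preserves the space $V$ of $\Aut(D)$-invariant vectors. By transitivity, $V$
consists of the $v$ such that $v_\gamma$ depends only on $Q(\gamma)$.

The space $\Ainv$ consists of the holomorphic functions
$F=\sum_\gamma F_\gamma\e_\gamma\colon\mathbb H\to V$ that are meromorphic at
$\infty$ and satisfy $F|A=\rho(A)F$ for all $A\in\Mp$. For a Dirichlet
character $\xi$ modulo $N$, the space $\mathrm A(N,k,\xi)$ consists of the
holomorphic functions $f\colon\mathbb H\to\C$ that are meromorphic at the
cusps and satisfy $f|A^*=\xi(d)f$ for all $A\in\Gamma_0(N)$.

The character $\chi$ attached to $D$ comes from the transformation law of
theta series: for $A\in\Gamma_0(N)$,
\begin{equation}\label{char}
\rho(\tilde A)\e_0=\nu(A)^r\chi(d)\e_0,\qquad
\chi(d)=\leg d{|D|/2}\leg{-4}d^{(|D|-2)/4}.
\end{equation}
This is \cite[Theorem 5.4]{Bo00} applied to $\e_0$. (It is stated there for
$N\mid b$, which we can arrange by multiplying $A$ on the left by a power of
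$T$.) Put $\chi'=\chi\leg N\cdot$. By \eqref{fricke}, the involution $\tau_N$
interchanges $\mathrm A(N,k,\chi)$ and $\mathrm A(N,k,\chi')$.

\section{Transitive Discriminant Forms and a Spanning Set}

Since $\Aut(D)$ fixes $0$, no other element has norm $0$. In particular,
\begin{equation}\label{fixed}
\text{every vector fixed by $\rho(\tilde T)$ is a multiple of $\e_0$.}
\end{equation}
The structure of $D$ follows as well. Let $p$ be an odd prime dividing $|D|$.
An element $\gamma$ of order $p^2$ would give $Q(p\gamma)=p^2Q(\gamma)=0$, so
$D_p$ is an anisotropic quadratic space over $\mathbb F_p$. Such a space is
either a line or $\mathbb F_{p^2}$ with its norm form. A line has $(p+1)/2$
norms, and each nonzero one is taken twice. The plane has $p$ norms, and each
nonzero one is taken $p+1$ times.

Let $M_1$ and $M_2$ be the products of the odd primes with $|D_p|=p$ and
$|D_p|=p^2$ respectively, and let $M=M_1M_2$. Then $N=4M$ and
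$|D|=2M_1M_2^2$, so $\chi$ is defined modulo $4M_1$. Following \cite{Zh}, put
\[
s(n)=\prod_{p\mid(M,n)}\Bigl(1+\frac p{|D_p|}\Bigr),\qquad n'=\frac M{(M,n)}.
\]
An element of $\mathbb Q/\Z$ is a norm exactly when each of its $p$-parts
lies in $Q(D_p)$. Multiplying the local counts, we get
\begin{equation}\label{count}
\#\Bigl\{\gamma\colon Q(\gamma)=\frac nN\Bigr\}
=\prod_{p\mid n'}\Bigl(1+\frac{|D_p|}p\Bigr)
=\frac{s(0)}{s(n)}\,\frac{|D_{n'}|}{n'}\qquad\text{if }\frac nN\in Q(D).
\end{equation}
Likewise $\dim V=|Q(D)|=2s(0)^{-1}\prod_{p\mid M}(p+1)$, so that
\begin{equation}\label{index}
[\SL:\Gamma_0(N)]=6\prod_{p\mid M}(p+1)=3s(0)\dim V.
\end{equation}

The whole proof rests on the next lemma.

\begin{Lem}\label{span}
If $v\in V$ and $(\rho(\tilde S\tilde T^j)v)_0=0$ for all $j$ prime to
$4M_1$, then $v=0$. Equivalently, the vectors
$\rho(\tilde S\tilde T^j)^{-1}\e_0$ with $(j,4M_1)=1$ span $V$.
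\end{Lem}

\begin{proof}
The hypothesis says that $\sum_\gamma e(jQ(\gamma))v_\gamma=0$ for these $j$.
As $v_\gamma$ depends only on $Q(\gamma)$, it is enough to show that the
matrix
\[
\bigl(e(jx)\bigr)_{j,x},\qquad j\in\Z/N\Z,\quad(j,4M_1)=1,\quad x\in Q(D),
\]
has independent columns. By the Chinese remainder theorem it is the Kronecker
product of the corresponding matrices for the $D_p$, so we may take one prime
at a time. For $p=2$ the rows $j=\pm1$ are $(1,i^t)$ and $(1,-i^t)$, which
are independent. For odd $p$ the rows $j=1,\dots,|Q(D_p)|$ all occur, because
$|Q(D_p)|<p$ when $p\mid M_1$. They form a square Vandermonde matrix in the
distinct nonzero numbers $e(x)$, which is invertible.
\end{proof}

\section{Traces and the $\epsilon$-Condition}

We recall the scalar space of \cite[Section 4]{Zh}. Put
$\epsilon_2=t\leg{-1}M$. For $p\mid M_1$ put $\epsilon_p=\leg{u_pN/p}p$,
where $u_p/p$ is the norm of a generator of $D_p$. For $p\mid M_2$ choose
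$\sigma_p\in\SL$ with $\sigma_p\equiv S\bmod p^2$ and
$\sigma_p\equiv I\bmod(N/p)^2$, and let $\delta_p=\sm p001$. Written out, the
operator $Y(p)=p^{1-k/2}U(p)W(p)$ of \cite{Zh} is
\[
f|Y(p)=\sum_{j=0}^{p-1}f|\tilde\delta_p^{-1}(T^j\sigma_p)^*\tilde\delta_p.
\]
The space $\Aeps$ consists of the $f=\sum_na(n)q^n\in\mathrm A(N,k,\chi')$
such that
\begin{itemize}
\item[(a)] $a(n)=0$ if $n\equiv2,-\epsilon_2\bmod4$, or if
$\leg np=-\epsilon_p$ for some $p\mid M_1$;
\item[(b)] $f|Y(p)=-f$ for every $p\mid M_2$.
\end{itemize}
In \cite{Zh}, condition (a) is also phrased through eigenvalues of
Atkin--Lehner operators. We shall not need that phrasing.

\begin{Lem}\label{support}
Condition (a) says that $a(n)=0$ unless $n/N\in Q(D)$.
\end{Lem}

\begin{proof}
The $2$-part of $n/N$ is $x/4$ with $n\equiv xM\bmod4$. It is a norm exactly
when $x\equiv0,t$, that is, when $n\equiv0,\epsilon_2\bmod4$. For $p\mid M$
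the $p$-part is $x/p$ with $n\equiv xN/p\bmod p$. If $p\mid M_2$, it is
always a norm. If $p\mid M_1$, it is a norm exactly when
$\leg xp\neq-\leg{u_p}p$, that is, when $\leg np\ne-\epsilon_p$.
\end{proof}

Define a character $\omega$ of $\tilde\Gamma_0(4M_1)$ by
$\omega(A,\pm J(A,\cdot))=\pm\nu(A)^r\chi(d)$. Since $\nu^{2k}=\nu^r$, the
transformation law of a form $h\in\mathrm A(N,k,\chi)$ and formula
\eqref{char} become
\begin{equation}\label{omega}
h|C=\omega(C)h,\qquad\rho(C)\e_0=\omega(C)\e_0\qquad
(C\in\tilde\Gamma_0(N)).
\end{equation}
By unitarity we also have $(\rho(C)v)_0=\omega(C)v_0$ for all $v\in\C[D]$.

Now let $p\mid M_2$ and $m=N/p$, and put
\[
B_j=\beta_m^{-1}T^j\sigma_p\beta_m,\qquad R_p=\{I,B_0,\dots,B_{p-1}\}.
\]
The matrix $T^j\sigma_p$ is congruent to $\sm1j01$ modulo $m^2$ and to
$\sm j{-1}10$ modulo $p$. From the shape of the conjugate in \eqref{fricke}
we read off that
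\begin{equation}\label{reps}
B_j\equiv I\bmod m,\qquad
B_j\equiv\begin{pmatrix}*&*\\m&j\end{pmatrix}\bmod p.
\end{equation}
The bottom rows of the matrices in $R_p$ therefore run through
$\mathbb P^1(\mathbb F_p)$, so $R_p$ represents
$\Gamma_0(N)\backslash\Gamma_0(m)$. For $B\in R_p$ we have $\nu(B)=\pm1$,
hence $B^*\in\Mp$ and $\omega(B^*)=1$.

\begin{Lem}\label{trace}
Let $p\mid M_2$.

(1) Let $h=f|\tau_N$. Then $f|Y(p)=-f$ if and only if
$\sum_{B\in R_p}h|B^*=0$.

(2) For every $v\in\C[D]$ we have $\sum_{B\in R_p}(\rho(B^*)v)_0=0$.
\end{Lem}

\begin{proof}
We have $\tilde\delta_p\tau_N=(pI,1)\tau_m$ with $(pI,1)$ central, and the
lower right entry of $T^j\sigma_p$ is $1$ modulo $m$. So \eqref{fricke} gives
$\tilde\delta_p^{-1}(T^j\sigma_p)^*\tilde\delta_p\tau_N=\tau_NB_j^*$. Thus
$(f+f|Y(p))|\tau_N=\sum_{B\in R_p}h|B^*$, which proves (1).

Part (2) asserts the vanishing of
\[
w=\sum_{B\in R_p}\rho(B^*)^{-1}\e_0
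=\sum_{B\in\tilde\Gamma_0(N)\backslash\tilde\Gamma_0(m)}
\omega(B)\rho(B)^{-1}\e_0.
\]
By \eqref{omega}, the terms of the last sum depend only on the cosets.
Replacing $B$ by $BC$ shows that $\rho(C)w=\omega(C)w$ for all
$C\in\tilde\Gamma_0(m)$. With $C=\tilde T$, we get $w\in\C\e_0$ from
\eqref{fixed}. Suppose $w\ne0$ and take $C=\tilde S^{-1}\tilde T^m\tilde S$.
Then $\rho(\tilde S)\e_0$, a nonzero multiple of $\sum_\gamma\e_\gamma$, is
an eigenvector of $\rho(\tilde T^m)$. This means that $mQ=0$, whereas the
level is $N$.
\end{proof}

\section{The Isomorphism and Its Proof}

Put $\kappa=i^{(2k-r)/2}|D|^{1/2}N^{-k/2}$. As $i^{(2k-r)/2}=\pm1$, the two
maps of \cite{Zh} are
\[
\phi(F)=\frac\kappa{s(0)}F_0|\tau_N,\qquad
\psi(f)=\frac1{3\kappa}\sum_{A\in\Gamma_0(N)\backslash\SL}
(f|\tau_N\tilde A)\,\rho(\tilde A)^{-1}\e_0,
\]
for $F\in\Ainv$ and $f\in\mathrm A(N,k,\chi')$. The sum is well defined by
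\eqref{omega}.

For any function $h$ we have
$(h|\tau_N)(\tau)=i^kN^{k/2}(h|\tilde S)(N\tau)$. Since
$\kappa i^kN^{k/2}=i^{r/2}|D|^{1/2}$, it follows for arbitrary functions
$h\colon\mathbb H\to\C$ and $F\colon\mathbb H\to\C[D]$ that
\begin{equation}\label{sum}
h|\tilde S=(\rho(\tilde S)F)_0
\quad\Longleftrightarrow\quad
\kappa\,(h|\tau_N)(\tau)=\sum_{\gamma\in D}F_\gamma(N\tau).
\end{equation}

We begin with the easier direction.

\begin{Lem}\label{left}
If $F\in\Ainv$, then $\phi(F)\in\Aeps$ and $\psi(\phi(F))=F$.
\end{Lem}

\begin{proof}
We have $F_0|A=(\rho(A)F)_0$ for all $A\in\Mp$. So $F_0$ is meromorphic at
the cusps, and it lies in $\mathrm A(N,k,\chi)$ by \eqref{omega}. Hence
$\phi(F)\in\mathrm A(N,k,\chi')$. By \eqref{sum},
$\phi(F)=s(0)^{-1}\sum_\gamma F_\gamma(N\tau)$. The exponents of $F_\gamma$
lie in $Q(\gamma)+\Z$, so (a) holds by Lemma \ref{support}. Condition (b)
follows from the two parts of Lemma \ref{trace}.

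By the definitions, $\psi(\phi(F))=(3s(0))^{-1}PF$, where $P\colon V\to V$ is
given by
\[
Pv=\sum_{A\in\Gamma_0(N)\backslash\SL}\langle v,w_A\rangle w_A,\qquad
w_A=\rho(\tilde A)^{-1}\e_0.
\]
Thus $P$ is the sum of the orthogonal projections onto the lines $\C w_A$.
Each line depends only on the coset of $A$, and $\rho(\tilde B)$ carries
$\C w_A$ to $\C w_{AB^{-1}}$. Therefore $P$ commutes with $\rho$. By
\eqref{fixed} we have $P\e_0=\lambda\e_0$ for some $\lambda$, and then
$P=\lambda$ on all of $V$ by Lemma \ref{span}. Taking traces gives
$\lambda\dim V=[\SL:\Gamma_0(N)]$, so $\lambda=3s(0)$ by \eqref{index}.
\end{proof}

\begin{Thm}[{Zhang \cite[Theorem 5.3]{Zh}}]\label{main}
Let $D$ be a transitive discriminant form with $D_2=2^{+1}_t$, and let
$2k\equiv r\bmod4$. Then $\phi\colon\Ainv\to\Aeps$ is an isomorphism with
inverse $\psi$. For $f=\sum_na(n)q^n\in\Aeps$, the components of $F=\psi(f)$
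are
\begin{equation}\label{formula}
F_\gamma(\tau)=\sum_{n\equiv NQ(\gamma)\bmod N}
s(n)\frac{n'}{|D_{n'}|}\,a(n)q^{n/N},\qquad n'=\frac M{(M,n)}.
\end{equation}
\end{Thm}

\begin{proof}
Given $f\in\Aeps$, we \emph{define} $F$ by \eqref{formula}. By Lemma
\ref{left}, it suffices to show that $F\in\Ainv$ and $\phi(F)=f$. Clearly $F$
is holomorphic on $\mathbb H$, meromorphic at $\infty$ and $V$-valued, and
$F|\tilde T=\rho(\tilde T)F$. Lemma \ref{support} and \eqref{count} give
\begin{equation}\label{recover}
\sum_{\gamma\in D}F_\gamma(N\tau)=s(0)f(\tau).
\end{equation}
So all that remains is the identity $F|\tilde S=\rho(\tilde S)F$. Once it is
known, $\phi(F)=f$ follows from \eqref{sum} and \eqref{recover}.

Put $h=s(0)\kappa^{-1}f|\tau_N\in\mathrm A(N,k,\chi)$, and consider the
functions
\[
E(A)=h|A-(\rho(A)F)_0,\qquad A\in\Mp.
\]
They have the following properties:
\begin{itemize}
\item[(i)] $E(\tilde S\tilde T^j)=E(\tilde S)|\tilde T^j=0$ for all $j$, by
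the $T$-law of $F$, \eqref{sum} and \eqref{recover};
\item[(ii)] $E(CA)=\omega(C)E(A)$ for $C\in\tilde\Gamma_0(N)$, by
\eqref{omega};
\item[(iii)] $\sum_{B\in R_p}E(B^*A)=0$ for $p\mid M_2$, by (b) and Lemma
\ref{trace}.
\end{itemize}

We claim that $E(A)=0$ whenever $A$ lies over a matrix $\sm abcd$ with
$(c,4M_1)=1$, and we argue by induction on $(c,M_2)$. If $(c,M_2)=1$, choose
$j$ with $cj\equiv d\bmod N$. Then
$A\in\tilde\Gamma_0(N)\tilde S\tilde T^j$, and (i) and (ii) apply. Otherwise
take a prime $p\mid(c,M_2)$. By \eqref{reps}, the lower left entry of
$B_j^*A$ is congruent to $c$ modulo $N/p$, and to the unit $aN/p$ modulo $p$.
So $E(B_j^*A)=0$ for all $j$ by induction, and (iii) gives $E(A)=0$.

Now let $(j,4M_1)=1$ and $A=\tilde S\tilde T^j$. The lower left entries of
$A$ and $A\tilde S$ are $1$ and $j$, so the claim applies to both. Hence
\[
\Bigl(\rho(A)\bigl(F|\tilde S-\rho(\tilde S)F\bigr)\Bigr)_0
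=E(A\tilde S)-E(A)|\tilde S=0.
\]
The function $F|\tilde S-\rho(\tilde S)F$ takes values in $V$, so it vanishes
by Lemma \ref{span}.
\end{proof}

As in \cite{Zh}, the theorem restricts to holomorphic forms and to cusp forms.

\begin{Cor}
Let $f\in\Aeps$ and $F=\psi(f)$. The following are equivalent: $f$ is
holomorphic at every cusp; $f$ is holomorphic at $\infty$; $F$ is holomorphic
at $\infty$. The same is true with vanishing in place of holomorphy.
\end{Cor}

\begin{proof}
By \eqref{formula}, the property passes from $f$ at $\infty$ to $F$. Since
$F_0|A=(\rho(A)F)_0$, it passes from $F$ to $F_0$ at every cusp. It then
passes to $f$ at every cusp, because $f$ is a multiple of $F_0|\tau_N$.
\end{proof}

\section{Two Examples}

Both kinds of odd primes can be seen at level $12$. First let $D=\Z/6\Z$ with
$Q(x)=x^2/12$, so that $M_1=3$ and $M_2=1$. The norms are $n/12$ with
$n=0,1,4,9$, and the four units $j=1,5,7,11$ give a basis of $V$ in Lemma
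\ref{span}. Here, as for every cyclic $D$, neither Lemma \ref{trace} nor the
induction is used. The factor in front of $a(n)$ in \eqref{formula} is $2$ if
$3\mid n$ and $1$ otherwise. For instance, $\psi(\theta/2)$ has the
components $\sum_{n\equiv x\bmod6}q^{n^2/12}$.

Next let $D$ be the discriminant form of the root lattice
$A_1\oplus A_2\oplus A_2$, so that $M_1=1$ and $M_2=3$. Now $\dim V=6$, and
the four units cannot suffice. The condition $f|Y(3)=-f$ makes $j=3$ and
$j=9$ available, and these complete a basis. The factor in \eqref{formula} is
$\frac43$ if $3\mid n$ and $\frac13$ otherwise.

\end{document}
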